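\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\mathrm{Diff}_c(\D,\omega_0)}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Action as average winding]{Action as Average Winding: a Short Proof for
Area-preserving Maps of the Disk.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bechara Senior's theorem that the asymptotic action of
a compactly supported area-preserving diffeomorphism of the disk is the integral
of its asymptotic winding number. The argument uses neither Hamiltonians nor
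intersection theory, and it also yields Fathi's formula for the Calabi
homomorphism.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\D\subset\C$ be the closed unit disk with its standard area form
$\omega_0$, and let $\phi$ belong to the group $\Diff$ of smooth diffeomorphisms
of $\D$ that preserve $\omega_0$ and equal the identity near $\partial\D$. Each
smooth primitive $\lambda$ of $\omega_0$ determines an \textit{action}
$a_{\phi,\lambda}:\D\to\mathbb{R}$ through the conditions
\begin{equation}\label{action}
da_{\phi,\lambda}=\phi^*\lambda-\lambda,\qquad a_{\phi,\lambda}|_{\partial\D}=0.
\end{equation}
The integral $\mathcal{C}(\phi)$ of this function over $\D$ is the value at
$\phi$ of the \textit{Calabi homomorphism}.

For $x\neq y$, the \textit{winding number} $W_\phi(x,y)$ is the real number of
turns made by the vector $\phi_t(y)-\phi_t(x)$ along an isotopy $\phi_t$ from the
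identity to $\phi$ that fixes the boundary. The \textit{asymptotic action} and
the \textit{asymptotic winding number} are
\[
a_\phi^\infty(x):=\lim_{n\to\infty}\frac{a_{\phi^n,\lambda}(x)}{n},\qquad
W_\phi^\infty(x,y):=\lim_{n\to\infty}\frac{W_{\phi^n}(x,y)}{n},
\]
wherever these limits exist. Our aim is a short proof of the following theorem of
Bechara Senior \cite[Theorem 1.1]{BS}.

\begin{thm}\label{main}
For every $\phi\in\Diff$ there is a set $\Omega\subset\D$ of full area,
containing all periodic points of $\phi$, with the following property. If
$x\in\Omega$, then $a_\phi^\infty(x)$ exists, $W_\phi^\infty(x,y)$ exists for
almost every $y$, and
\[
a_\phi^\infty(x)=\int_\D W_\phi^\infty(x,y)\,\omega_0(y).
\]
\end{thm}

The theorem is the time average of an exact identity. For the primitive
$\lambda_0:=\frac12\im(\bar z\,dz)$ and for every $x\in\D$,
\begin{equation}\label{exact}
a_{\phi,\lambda_0}(x)=\int_\D W_\phi(x,y)\,\omega_0(y).
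\end{equation}
Its space average is the formula of Fathi \cite{Fathi}.

\begin{cor}\label{fathi}
Every $\phi\in\Diff$ satisfies
\[
\mathcal{C}(\phi)=\int_\D\int_\D W_\phi(x,y)\,\omega_0(y)\,\omega_0(x).
\]
\end{cor}

These statements have several proofs already. The one in \cite{BS} counts the
intersections of trajectories with a ruled surface in $\D\times[0,1]$ and
identifies this count with the degree of a map. It gives \eqref{exact} up to a
bounded error, an estimate that is extended to $C^1$ maps in
\cite[Theorem 4.1]{BLP}. At fixed points, the action had earlier been expressed
through average linking by B\'eguin and Rezig Boubaker \cite{BB} and by Wang
\cite{Wang}. Corollary \ref{fathi} was reproved by Gambaudo and Ghys \cite{GG},
and by Shelukhin \cite{Shel}, who recast Fathi's computation using the
Cauchy--Pompeiu formula.

The shortest earlier argument that we know, and the closest to ours, is the
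pointwise version of that computation in the proof of \cite[Lemma 7.2]{Reeb},
which gives \eqref{exact} exactly. There the angle is differentiated in time
along a Hamiltonian flow. Both points move, so two singular integrals appear. The
first is the elementary integral \eqref{newton} below. The second is turned into
the Hamiltonian by an integration by parts against the fundamental solution of
the Laplacian. To recognize their sum as the action one then needs the
Hamiltonian formula for $a_{\phi,\lambda}$, which requires a proof of its own
\cite[Section 2.1]{BS}.

We hold $y$ still and slide $x$ in from the boundary instead. As only one point
moves, only the elementary integral appears, and what comes out is the definition
\eqref{action} itself. The Hamiltonian, the second singular integral and the
Hamiltonian formula for the action all disappear. In the passage to the limit, a
single application of Birkhoff's theorem handles typical and periodic points
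together.

What we contribute is this derivation, and its tools are borrowed. Joining $x$ to
the boundary by a segment comes from \cite{BS}. Lemma \ref{area} is the version
for open paths of the classical formula for the area enclosed by a loop as the
integral of its index. Obtaining a primitive by averaging a linking form is also
the idea behind Arnold's work on the asymptotic Hopf invariant \cite{Arnold}.

\section{Action and winding numbers}

\subsection{The action and the Calabi homomorphism.}
The form $\phi^*\lambda-\lambda$ is closed and vanishes near $\partial\D$, so
\eqref{action} has exactly one solution. Any smooth primitive of $\omega_0$ can be
written as $\lambda=\lambda_0+du$, and then
\begin{equation}\label{gauge}
a_{\phi,\lambda}=a_{\phi,\lambda_0}+u\circ\phi-u,
\end{equation}
because the right-hand side solves \eqref{action}. The term $u\circ\phi-u$ has
integral zero, and $u\circ\phi^n-u$ is bounded uniformly in $n$. Hence the choice
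of $\lambda$ affects neither $\mathcal{C}(\phi)$ nor the existence and value of
$a_\phi^\infty(x)$. From now on we use $\lambda_0$.

\subsection{Winding of a pair of points.}
By an \textit{isotopy} we mean a continuous path $(\phi_t)_{t\in[0,1]}$ of
homeomorphisms of $\D$, all fixing $\partial\D$ pointwise, with
$\phi_0=\mathrm{id}$ and $\phi_1=\phi$. By Smale's theorem \cite{Smale}, every
diffeomorphism of $\D$ that equals the identity near $\partial\D$ has a smooth
isotopy. The Hamiltonian isotopies used in \cite{BS} are examples. For $x\neq y$,
choose a continuous argument $\theta(t)$ of $\phi_t(y)-\phi_t(x)$ and put
\[
W_\phi(x,y):=\frac{\theta(1)-\theta(0)}{2\pi}.
\]
This function is continuous off the diagonal of $\D\times\D$, and we set it equal
to zero on the diagonal. The next three facts are standard.

\begin{lem}\label{basic}
Let $\phi\in\Diff$. Then:
\begin{enumerate}[(i)]
\item $W_\phi$ is the same for all isotopies.
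\item $W_{\phi^n}(x,y)=\sum_{j=0}^{n-1}W_\phi(\phi^j(x),\phi^j(y))$.
\item $W_\phi$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The winding numbers given by two isotopies differ by an integer. This integer is
continuous on the connected set $\{x\neq y\}$ and vanishes when
$x,y\in\partial\D$, which proves (i). For (ii), concatenate the paths
$t\mapsto\phi_t\circ\phi^j$, $0\le j<n$. For (iii), take a smooth isotopy, and
let $L$ be a Lipschitz constant for its velocity field, valid for all $t$. The
vector $v(t)=\phi_t(y)-\phi_t(x)$ satisfies $|v'|\le L|v|$, so
$|\theta'|=|\im(v'/v)|\le L$.
\end{proof}

\subsection{Winding of a path around a point.}
Let $c:[0,1]\to\D$ be a $C^1$ path, not necessarily closed. For $y$ outside its
image, which has area zero, the variation of the argument of $c-y$, measured in
turns, is
\[
w(c,y):=\frac{1}{2\pi}\im\int_c\frac{dz}{z-y}.
\]

\begin{lem}\label{area}
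The function $w(c,\cdot)$ is integrable on $\D$, and
\[
\int_\D w(c,y)\,\omega_0(y)=\int_c\lambda_0.
\]
\end{lem}

\begin{proof}
Fix $z\in\D$. By the geometric series, the mean of $y\mapsto 1/(z-y)$ over the
circle $|y|=r$ is $1/z$ if $r<|z|$ and $0$ if $r>|z|$. Therefore
\begin{equation}\label{newton}
\int_\D\frac{\omega_0(y)}{z-y}=\pi\bar z .
\end{equation}
The convergence is absolute: $\D$ lies in the disk of radius $2$ about $z$, so
$\int_\D|z-y|^{-1}\omega_0(y)\le4\pi$. By Fubini's theorem, $w(c,\cdot)$ is then
integrable, with integral
$\frac{1}{2\pi}\im\int_c\pi\bar z\,dz=\int_c\lambda_0$.
\end{proof}

\section{The asymptotic winding number.}

We need only the following part of the ergodic theorem, see
\cite[Theorem 1.14]{Walters}.

\begin{thm*}[Birkhoff]
Let $T$ be a measure-preserving map of a finite measure space and let $f$ be a
bounded measurable function. Then $\frac1n\sum_{j=0}^{n-1}f\circ T^j$ converges
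almost everywhere.
\end{thm*}

The pairs $(x,y)$ at which $W_{\phi^n}(x,y)/n$ converges form a Borel set. Hence
so does
\[
\Omega:=\{x\in\D \mid W_\phi^\infty(x,y)\text{ exists for almost every }y\in\D\},
\]
where ``almost every'' refers to area.

\begin{lem}\label{omega}
Every $\phi$-invariant Borel probability measure $\mu$ satisfies $\mu(\Omega)=1$.
In particular, $\Omega$ has full area and contains all periodic points.
\end{lem}

\begin{proof}
The map $\phi\times\phi$ preserves $\mu\otimes\omega_0$. By Lemma \ref{basic} and
Birkhoff's theorem, $W_\phi^\infty$ exists almost everywhere for this product
measure, and Fubini's theorem gives $\mu(\Omega)=1$. For the last claim, take
$\mu$ to be the normalized area, or the uniform measure on a periodic orbit.
\end{proof}

\section{Main results}

\begin{prop}\label{key}
The identity \eqref{exact} holds for every $\phi\in\Diff$ and every $x\in\D$.
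\end{prop}

\begin{proof}
Let $\gamma:[0,1]\to\D$ parametrize the segment from a point $b\in\partial\D$ to
$x$, and let $y$ lie off this segment. The function
\[
(s,t)\mapsto\phi_t(y)-\phi_t(\gamma(s))
\]
has no zero on the square $[0,1]^2$, so it has a continuous argument there.
Computing the variation of this argument from $(0,0)$ to $(1,1)$ along the two
halves of the boundary of the square, we find
\begin{equation}\label{square}
w(\gamma,y)+W_\phi(x,y)=W_\phi(b,y)+w(\phi\circ\gamma,\phi(y)).
\end{equation}

The term $W_\phi(b,y)$ has integral zero. Indeed, $1-z/b$ has positive real part
for $z\in\D\setminus\{b\}$, so the principal argument
$g(z):=\frac{1}{2\pi}\Arg(1-z/b)$ is bounded and continuous on this set. Since the
isotopy fixes $b$, we have $W_\phi(b,y)=g(\phi(y))-g(y)$, and $\phi$ preserves
area.

Now integrate \eqref{square} in $y$, changing the variable from $y$ to $\phi(y)$
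in the last term. By Lemma \ref{area} and \eqref{action},
\[
\int_\D W_\phi(x,y)\,\omega_0(y)
=\int_{\phi\circ\gamma}\lambda_0-\int_\gamma\lambda_0
=\int_\gamma da_{\phi,\lambda_0}
=a_{\phi,\lambda_0}(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the set $\Omega$ of Lemma \ref{omega} and let $x\in\Omega$. Proposition
\ref{key} for $\phi^n$ reads
\[
\frac{a_{\phi^n,\lambda_0}(x)}{n}=\int_\D\frac{W_{\phi^n}(x,y)}{n}\,\omega_0(y).
\]
The integrands are bounded by $\sup|W_\phi|$, by Lemma \ref{basic}, and they
converge to $W_\phi^\infty(x,y)$ for almost every $y$. By dominated convergence,
the left-hand side has a limit, equal to $\int_\D W_\phi^\infty(x,y)\,\omega_0(y)$.
\end{proof}

Corollary \ref{fathi} is the integral of \eqref{exact} in $x$, and needs no
ergodic theory.

\begin{rem}
The proof of Proposition \ref{key} does not differentiate in $t$, and it uses area
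preservation only at $t=1$. It therefore applies to any $C^1$ diffeomorphism
$\phi$ of $\D$ preserving $\omega_0$, with $W_\phi$ defined by any continuous path
of homeomorphisms from the identity to $\phi$, even one that moves the boundary.
In that setting one writes $\phi_t(b)=e^{i\sigma(t)}$ with $\sigma$ continuous,
and the usual normalization of the action is
$a_{\phi,\lambda_0}(b)=\frac12(\sigma(1)-\sigma(0))$. Only the boundary term in
\eqref{square} changes:
\[
2\pi W_\phi(b,y)=\sigma(1)-\sigma(0)
+\Arg\Bigl(1-\frac{\phi(y)}{\phi(b)}\Bigr)-\Arg\Bigl(1-\frac{y}{b}\Bigr).
\]
The two arguments have the same integral, because $\phi$ and the rotations of $\D$
preserve area. Thus $W_\phi(b,\cdot)$ integrates to $a_{\phi,\lambda_0}(b)$, and
\eqref{exact} follows as before. In particular, for the primitive $\lambda_0$ the
error term in \cite[Theorem 4.1]{BLP} is zero.
\end{rem}

\end{document}
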